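\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\pa}{\partial}
\newcommand{\defeq}{\stackrel{\mathrm{def}}{=}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{The Garnier system and the elliptic Schlesinger system\\[2mm]
as reductions of $\widehat{\mathfrak{gl}}_3$ hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The scaling reduction of the three-wave resonant system is known to give
the Painlev\'e VI equation. We show that the same system contains the
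generic Garnier system in two variables. More generally, Schlesinger
systems of any rank on the line, the cylinder and the torus, with $n$
residues of rank one, are reductions of the first flows of the
$\widehat{\mathfrak{gl}}_n$ hierarchy. The cylinder gives a similarity
reduction under a Galilean boost, whose solutions approximate every
local holomorphic solution. A very general solution coming from the
torus admits no differential or difference equation with rational
coefficients in the spectral parameter.
\end{abstract}

\section{Introduction}

Many equations of Painlev\'e type describe special solutions of soliton
equations. The sixth Painlev\'e equation arises in this way from the
three-wave resonant system in $1+1$ dimensions,
\begin{equation}\label{3W}
 \pa_\tau u_j+v_j\pa_\chi u_j=\ii\gamma_j u_k^*u_l^*,\qquad
 \pa_\tau u_j^*+v_j\pa_\chi u_j^*=-\ii\gamma_j u_ku_l,
\end{equation}
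where $\{j,k,l\}=\{1,2,3\}$ and $u_j$, $u_j^*$ are regarded as
independent complex functions.

Self-similar solutions of \eqref{3W} were related to special cases of
Painlev\'e VI in \cite{FLMS,Kit}. Kakei and Kikuchi \cite{KK} obtained
all four parameters from the scaling symmetry of the homogeneous
$\widehat{\mathfrak{gl}}_3$ hierarchy. Conte, Grundland and Musette
\cite{CGM} reached the same equation independently. The method of
\cite{KK} also gives the Garnier system in $N$ variables from
$\widehat{\mathfrak{gl}}_{N+2}$. Joshi, Kitaev and Treharne \cite{JKT}
extended the Lie reductions \cite{MW} of the $(2+1)$-dimensional
three-wave system to its Lax pair, and so treated Painlev\'e III--VI.
Garnier systems have also been derived from lattice equations \cite{NW},
and from the UC hierarchy written in Miwa variables \cite{Ts}. To our
knowledge, no reduction of \eqref{3W} itself to the generic Garnier
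system or to an elliptic Schlesinger system has been given.

In this paper we consider the $n$-wave system ($n\ge3$),
\begin{equation}\label{nW}
 \pa_kw_{ij}=w_{ik}w_{kj}\quad(i,j,k\text{ distinct}),\qquad
 \sum_{k=1}^n\pa_kw_{ij}=0,\qquad \pa_k=\frac{\pa}{\pa t_k},
\end{equation}
which becomes \eqref{3W} for $n=3$. We prove the following.
\begin{enumerate}
\item For $\Lambda=0$, $2\pi\ii\IZ$ or $\IZ+\omega\IZ$ and for every
$r\ge1$, the Schlesinger system of rank $r$ on $\IC/\Lambda$ with
rank-one residues at $t_1,\dots,t_n$ gives a $2nr$-parameter family of
solutions of \eqref{nW}. At a generic point the correspondence is
locally one-to-one up to gauge (Propositions \ref{p:sol} and
\ref{p:rank}). The reduction of \cite{KK} belongs to the case
$\Lambda=0$.
\item The case $\Lambda=2\pi\ii\IZ$ consists exactly of the solutions
whose Galilean boost is a Darboux transform of the solution itself
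(Proposition \ref{p:gal}). For $r=2$ it gives the generic Garnier system
in $N$ variables from $\widehat{\mathfrak{gl}}_{N+1}$ (Corollary
\ref{c:gar}). In particular, \emph{the three-wave system contains the
Garnier system in two variables with five free parameters}. The size
$N+1$ is the least possible, since \eqref{nW} has only $n-1$ effective
times.
\item Every local holomorphic solution of \eqref{nW} is a uniform limit
of solutions with $\Lambda=2\pi\ii\IZ$ (Proposition \ref{p:dense}).
\item Very general solutions with $\Lambda\ne0$ are not of finite-gap
type, and their wave functions satisfy no differential equation with
rational coefficients in the spectral parameter. For the torus, difference
equations are excluded too (Proposition \ref{p:no}). These solutions
therefore do not come from scaling reductions, with or without higher
times, or from string equations. For the torus they do not come from
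closed dressing chains either.
\end{enumerate}

Several ingredients are known. The case $\Lambda=0$ is the duality of
Harnad \cite{Har}, which goes back to \cite{JMMS}. On the sphere, the
first equation of \eqref{nW} is a familiar consequence of the
Schlesinger equations with rank-one residues. For rotation coefficients
built from reproducing kernels, see \cite{Dub,KoKo}. The elliptic
Schlesinger system is taken from \cite{LOZ,Kri}. The idea of closing a
chain of Darboux transformations with a shift of the spectral parameter
is due to Veselov and Shabat \cite{VS} and Adler \cite{Adl}. Difference
equations and their isomonodromic deformations are treated in
\cite{Bor,Rai}. Our starting point is that the second equation of
\eqref{nW} holds whenever the poles move on a group and the $t_i$ are
their invariant coordinates.

Section \ref{s:2} fixes the notation for the hierarchy. The three
reductions are constructed in Section \ref{s:3}. Section \ref{s:4} deals
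with the cylinder and the Garnier system, and Section \ref{s:5} with the
absence of spectral equations. Section \ref{s:6} contains concluding
remarks.

\section{$\widehat{\mathfrak{gl}}_n$ hierarchy and the $n$-wave system}
\label{s:2}

Let $E_k$ be the $k$-th diagonal matrix unit and
$T=\diag(t_1,\dots,t_n)$. Let $w=(w_{ij})$ be an $n\times n$ matrix with
zero diagonal. The first flows of the homogeneous
$\widehat{\mathfrak{gl}}_n$ hierarchy have the linear problem
\begin{equation}\label{Lax}
 \pa_k\Psi=B_k(z)\Psi,\qquad B_k(z)\defeq zE_k+[w,E_k],
\end{equation}
and its compatibility condition is \eqref{nW}. For $n=3$, put
$(u_1,u_2,u_3)=(w_{23},w_{31},w_{12})$ and
$(u_1^*,u_2^*,u_3^*)=(w_{32},w_{13},w_{21})$. A linear choice of
coordinates $(\chi,\tau)$ on $\IC^3/\IC(1,1,1)$ and a rescaling then give
\eqref{3W}; see \cite{KK}.

We recall the standard dressing \cite{DS,Dub}. Every local holomorphic
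solution $w$ has a formal series $W=I+\sum_{m\ge1}W_m(t)z^{-m}$ such that
\begin{equation}\label{SW}
 \pa_kW=B_kW-zWE_k .
\end{equation}
It is unique up to right multiplication by a constant diagonal series.

Reductions are usually obtained by adding to \eqref{Lax} an equation
$f(z)\pa_z\Psi=R\Psi$ or $\Psi(z+h)=R\Psi(z)$. Both compatibility
conditions have the form
\begin{equation}\label{spec}
 \pa_kR=B_k(z+h)R-RB_k(z)+f(z)E_k\qquad(1\le k\le n).
\end{equation}
Here $f$ does not depend on $t$. If $R$ is rational in $z$, its poles do
not move with $t$, because \eqref{spec} is linear with coefficients
entire in $z$. We may therefore clear denominators and take $f$ and $R$
to be polynomials in $z$.

We call a polynomial solution of \eqref{spec} a \emph{spectral equation}
for $w$ in two cases:
\begin{itemize}
\item \emph{differential type}: $h=0$, and either $f\ne0$ or $R$ is not
scalar;
\item \emph{difference type}: $h\ne0$, $f=0$ and $R\ne0$.
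\end{itemize}
The differential type includes finite-gap solutions ($f=0$), the scaling
reduction of \cite{KK} with finitely many higher times ($f=z$), and the
stationary equations of Virasoro symmetries. Dressing chains closed with
a nonzero shift are of difference type.

\section{Reduction to Schlesinger systems on $\IC/\Lambda$}
\label{s:3}

\subsection{Schlesinger flows}

We treat three cases together:
\[
\begin{array}{lll}
 \text{rational:}&\Lambda=0,&\rho(x)=1/x,\\
 \text{trigonometric:}&\Lambda=2\pi\ii\IZ,&\rho(x)=1/(1-e^{-x}),\\
 \text{elliptic:}&\Lambda=\IZ+\omega\IZ,&\rho(x)=\vartheta'(x)/\vartheta(x).
\end{array}
\]
Here $\operatorname{Im}\omega>0$ and $\vartheta$ is the odd Jacobi theta
function. We also use
\[
 \phi(x,q)\defeq\frac{\vartheta'(0)\vartheta(x+q)}{\vartheta(x)\vartheta(q)}
 =\frac1x+\rho(q)+O(x),\qquad \phi_q\defeq\frac{\pa\phi}{\pa q}.
\]
In the elliptic case $\rho$ and $\phi$ have period $1$ in $x$, and
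\[
 \rho(x+\omega)=\rho(x)-2\pi\ii,\qquad
 \phi(x+\omega,q)=e^{-2\pi\ii q}\phi(x,q).
\]

A point of the phase space $\cM$ consists of times $t$ with
$t_i-t_j\notin\Lambda$ for $i\ne j$, column vectors $a_i\in\IC^r$, row
vectors $b_i\in\IC^r$ ($1\le i\le n$), and an $r\times r$ matrix $P$. We
set $A_i=a_ib_i$ and $\theta_i=b_ia_i$. In the first two cases the gauge
group $GL_r$ acts by $(a_i,b_i,P)\mapsto(ga_i,b_ig^{-1},gPg^{-1})$. For
an $r\times r$ matrix $X$ we then write $X\langle x\rangle=\rho(x)X$.

In the elliptic case there is a further variable
$q=\diag(q_1,\dots,q_r)$, with $q_\alpha\notin\Lambda$ and
$q_{\alpha\beta}\defeq q_\alpha-q_\beta\notin\Lambda$ for
$\alpha\ne\beta$. We require
\begin{equation}\label{constr}
 P=\diag(p_1,\dots,p_r),\qquad \sum_i\diag A_i=0,
\end{equation}
and the gauge group is the diagonal torus. We put $Q=e^{-2\pi\ii q}$ and
\[
 X\langle x\rangle_{\alpha\alpha}=X_{\alpha\alpha}\rho(x),\qquad
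 X\langle x\rangle_{\alpha\beta}=X_{\alpha\beta}\phi(x,q_{\alpha\beta})
 \quad(\alpha\ne\beta).
\]

In all three cases the Lax matrices are
\begin{equation}
 A(x)\defeq P+\sum_kA_k\langle x-t_k\rangle,\qquad
 M_k(x)\defeq-A_k\langle x-t_k\rangle .
\end{equation}
Define vector fields $D_1,\dots,D_n$, with sum $D$, by
$D_kt_l=\delta_{kl}$ and
\begin{equation}\label{flow}
\begin{aligned}
 D_ka_i&=M_k(t_i)a_i,&D_kb_i&=-b_iM_k(t_i)\qquad(k\ne i),\\
 Da_i&=Pa_i,&Db_i&=-b_iP .
\end{aligned}
\end{equation}
In the first two cases $D_kP=0$. In the elliptic case
\begin{equation}\label{flowP}
\begin{gathered}
 D_kq=-\diag A_k,\qquad
 D_kp_\alpha=\sum_{l\ne k}(f_{lk}^\alpha-f_{kl}^\alpha),\\
 f_{kl}^\alpha\defeq\sum_{\beta\ne\alpha}
 (A_k)_{\alpha\beta}(A_l)_{\beta\alpha}\,\phi_q(t_l-t_k,q_{\alpha\beta}).
\end{gathered}
\end{equation}
The $D_k$ commute with the gauge group and preserve every $\theta_i$.
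Since $DP=0$ and $Dq=0$, the field $D$ is the simultaneous translation of
the $t_i$ combined with the infinitesimal gauge transformation $P$.

The next lemma is the integrability of the Schlesinger system. We give a
proof because we need it for the vectors $a_i$, $b_i$, and not only for
the residues.

\begin{lemma}\label{l:int}
The fields $D_k$ are tangent to $\cM$ and satisfy
\begin{equation}\label{ZC}
 D_kA-\pa_xM_k+[A,M_k]=0 .
\end{equation}
Each $[D_k,D_l]$ is an infinitesimal gauge transformation. It vanishes in
the rational and trigonometric cases.
\end{lemma}

\begin{proof}
We begin with the elliptic case, where
\begin{equation}\label{qp}
 A(x+\omega)=QA(x)Q^{-1},\qquad
 M_k(x+\omega)=QM_k(x)Q^{-1}+(D_kQ)Q^{-1}.
\end{equation}
Fourier expansion gives the following fact.

$(*)$ If $F$ is entire of period $1$ and $F(x+\omega)=QF(x)Q^{-1}+C$ with
$C$ constant and diagonal, then $C=0$ and $F$ is constant and diagonal.

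By \eqref{flow} we have $D_ka_k=(A+M_k)(t_k)a_k$, and similarly for
$b_k$. Hence $D_kA_i$ is the residue of $[M_k,A]$ at $t_i$ for every $i$.
The diagonal of $[M_k,A]$ is elliptic, so its residues sum to zero. Thus
\eqref{constr} is preserved.

The left side of \eqref{ZC} has no poles, so by \eqref{qp} and $(*)$ it
is constant and diagonal. To compute it, put $u=t_l-t_k$ and use
\[
 \phi(x-t_k,q)\phi(x-t_l,-q)
 =\phi(u,q)\{\rho(x-t_l)-\rho(x-t_k)\}+\phi_q(u,q).
\]
This identity follows by comparing the residues and the constant term at
$t_l$. It shows that the $\alpha$-th diagonal entry equals
$D_kp_\alpha-\sum_{l\ne k}(f^\alpha_{lk}-f^\alpha_{kl})=0$.

Next, $F_{kl}\defeq D_kM_l-D_lM_k-[M_k,M_l]$ has no poles, and
\[
 F_{kl}(x+\omega)=QF_{kl}(x)Q^{-1}+([D_k,D_l]Q)Q^{-1}.
\]
By $(*)$, $F_{kl}$ is constant and diagonal, and $[D_k,D_l]q=0$. From
\eqref{flow} we obtain
\[
 [D_k,D_l]a_i=F_{kl}a_i\quad(i\ne k,l),\qquad
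 [D,D_l]a_k=-(D_lP)a_k\quad(k\ne l).
\]
The relations $\sum_mM_m=P-A$, $DM_l=-\pa_xM_l+[P,M_l]$ and \eqref{ZC}
give $\sum_mF_{ml}=-D_lP$. Writing $D_k=D-\sum_{m\ne k}D_m$, we conclude
that $[D_k,D_l]a_i=F_{kl}a_i$ for all $i$. Likewise
$[D_k,D_l]b_i=-b_iF_{kl}$. Finally, \eqref{ZC} gives
$[D_k,D_l]A=[F_{kl},A]$, whence $[D_k,D_l]P=0$.

In the other two cases, $F_{kl}$ and the left side of \eqref{ZC} are
rational functions of $x$, respectively of $e^{-x}$, without poles. They
tend to $0$ as $x\to\infty$, respectively as
$\operatorname{Re}x\to-\infty$. So they vanish, and the same argument
applies.
\end{proof}

Fix an initial point of $\cM$ over $t^\circ$. For a gauge invariant
function $F$, let $F(t)$ be its value after the flow of
$\sum_k(t_k-t_k^\circ)D_k$ for unit time. The $D_k$ commute on invariant
functions, so the Taylor series shows that $\pa_kF(t)=(D_kF)(t)$. The
analytic continuation of $F(t)$ along a path is obtained by integrating
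$\sum_k\dot t_kD_k$.

\subsection{Solutions of the $n$-wave system}

Let $S(x)=\rho(x)I$ in the first two cases. In the elliptic case let
$S(x)$ be the Szeg\H{o} kernel $\diag(\phi(x,q_1),\dots,\phi(x,q_r))$.

\begin{proposition}\label{p:sol}
For every initial point of $\cM$, the gauge invariant functions
\begin{equation}\label{w}
 w_{ij}=b_i\,S(t_i-t_j)\,a_j\qquad(i\ne j)
\end{equation}
solve the $n$-wave system \eqref{nW}.
\end{proposition}

\begin{proof}
We claim that, for fixed $x$ and $y$,
\begin{equation}\label{Rauch}
 D_kS(x-y)-M_k(x)S(x-y)+S(x-y)M_k(y)=S(x-t_k)A_kS(t_k-y).
\end{equation}
In the first two cases this is the elementary identity
\[
 \{\rho(x-t_k)-\rho(y-t_k)\}\rho(x-y)=\rho(x-t_k)\rho(t_k-y).
\]
In the elliptic case, regard both sides as functions of $x$. They have
period $1$, and by \eqref{qp} they are multiplied on the left by $Q$
under $x\mapsto x+\omega$. The poles of the left side at $x=y$ cancel. At
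$x=t_k$ both sides have a simple pole with residue $A_kS(t_k-y)$. The
difference is therefore entire, and it vanishes because
$q_\alpha\notin\Lambda$.

For distinct $i,j,k$, put $x=t_i$ and $y=t_j$ in \eqref{Rauch}. Together
with \eqref{flow} this gives
\[
 D_kw_{ij}=b_iS(t_i-t_k)a_k\,b_kS(t_k-t_j)a_j=w_{ik}w_{kj}.
\]
Also $Dw_{ij}=0$, since $w_{ij}$ is invariant under gauge transformations
and under translation of all the $t_i$.
\end{proof}

For example, the elliptic system with $r=1$ and $\sum_k\theta_k=0$ is
solved by
\[
 w_{ij}=\theta_i\,\frac{a_j}{a_i}\,
 \phi\Bigl(t_i-t_j,\;q^\circ-\sum_k\theta_kt_k\Bigr),\qquad
 a_i=C_i\,e^{pt_i}\prod_{k\ne i}\vartheta(t_i-t_k)^{\theta_k}.
\]

We will use the limit of small amplitude twice. Take the initial data
$(\ve a,\ve b,P,q)$ and divide the resulting $a_i(t)$, $b_i(t)$ by $\ve$.
The equations are then holomorphic in $\ve$. At $\ve=0$ the matrices $P$
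and $q$ are constant, and
\begin{equation}\label{lin}
 a_i(t)=e^{P(t_i-t_i^\circ)}a_i,\qquad
 b_i(t)=b_ie^{-P(t_i-t_i^\circ)} .
\end{equation}

\begin{proposition}\label{p:rank}
Fix $t^\circ$. At a generic initial point, the map to a sufficiently high
jet of $w$ at $t^\circ$ has rank $2nr$, and its kernel is tangent to the
gauge orbit. Hence $w$ locally determines the solution of the Schlesinger
system up to gauge.
\end{proposition}

\begin{proof}
In the first two cases we use the gauge to make $P$ diagonal, with
distinct entries $p_\alpha$. In every case the initial data then form an
irreducible variety of dimension $2nr+r$, on which the diagonal torus
acts. It suffices to find one point where the kernel consists of the $r$
gauge directions.

Take all components $a_{i\alpha}$, $b_{i\alpha}$ nonzero. By \eqref{lin},
$\ve^{-2}w_{ij}$ tends to
\[
 \sum_\alpha b_{i\alpha}a_{j\alpha}\,
 e^{-p_\alpha(s-s^\circ)}S_{\alpha\alpha}(s),\qquad
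 s=t_i-t_j,\quad s^\circ=t_i^\circ-t_j^\circ .
\]
The functions $e^{-p_\alpha s}S_{\alpha\alpha}$ and
$se^{-p_\alpha s}S_{\alpha\alpha}$, together with
$e^{-p_\alpha s}\phi_q(s,q_\alpha)$ in the elliptic case, are linearly
independent. This is clear in the first two cases. In the elliptic case
their residues at $s=m+m'\omega$ are the character
$e^{-p_\alpha(m+m'\omega)-2\pi\ii m'q_\alpha}$ of $\IZ^2$ multiplied by
$1$, $m+m'\omega$ and $-2\pi\ii m'$. These characters are distinct,
because $q_{\alpha\beta}\notin\Lambda$.

A variation in the kernel of the limiting map thus has $\delta p=0$,
$\delta q=0$, and $\delta(b_{i\alpha}a_{j\alpha})=0$ for all $i\ne j$.
Since $n\ge3$, it is a gauge variation. The rank $2nr$ is attained on a
finite jet, and it persists for small $\ve\ne0$.
\end{proof}

\section{Galilean similarity and the Garnier system}
\label{s:4}

\subsection{Similarity under a Galilean boost}

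In this section $\Lambda=2\pi\ii\IZ$. If $w$ solves \eqref{nW}, so does
its boost
\[
 \tilde w\defeq e^{-T}we^{T},\qquad
 \tilde B_k\defeq zE_k+[\tilde w,E_k].
\]
The boost corresponds to the shift $z\mapsto z+1$. Indeed,
$\tilde W(z)=e^{-T}W(z+1)e^T$ solves \eqref{SW} for $\tilde w$.

We say that $w$ is \emph{Galilean self-similar} if it is a Darboux
transform of $\tilde w$. This means that
\begin{equation}\label{Gam}
 \pa_k\Gamma=B_k\Gamma-\Gamma\tilde B_k,\qquad
 \Gamma=I+\sum_{m\ge0}\Gamma_m(t)z^{-m-1},
\end{equation}
has a solution that is rational in $z$, with holomorphic coefficients
$\Gamma_m$. In that case \eqref{Lax} is compatible with
$\Psi(z)=\Gamma(z)e^{-T}\Psi(z+1)$.

Let $a$ be the $r\times n$ matrix with columns $a_i$, and $b$ the
$n\times r$ matrix with rows $b_i$.

\begin{proposition}\label{p:gal}
Let $w$ solve \eqref{nW} near a point $t^\circ$ at which the
$e^{t_i^\circ}$ are distinct. Then $w$ is Galilean self-similar if and
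only if it is a trigonometric solution
\begin{equation}\label{wtrig}
 w_{ij}=\frac{b_ia_j}{1-e^{t_j-t_i}}
\end{equation}
of some rank $r$. For such a solution one can take
$\Gamma=I+b(z+P)^{-1}a$.
\end{proposition}

\begin{proof}
For \eqref{wtrig}, the equations \eqref{flow} read
\begin{equation}\label{ab}
 \pa_kb=[w,E_k]b-E_kbP,\qquad \pa_ka=-a[\tilde w,E_k]+PaE_k .
\end{equation}
Put $\Delta=b(z+P)^{-1}a$. Since $P(z+P)^{-1}=I-z(z+P)^{-1}$, we get
\begin{equation}\label{Delta}
 \pa_k\Delta=B_k\Delta-\Delta\tilde B_k+[ba,E_k].
\end{equation}
The off-diagonal part of $ba$ is $w-\tilde w$, so
$[ba,E_k]=B_k-\tilde B_k$. Hence $\Gamma=I+\Delta$ satisfies \eqref{Gam}.

Conversely, the coefficients of \eqref{Gam} give
\begin{equation}\label{rec}
\begin{gathered}
 (\Gamma_0)_{ij}=(1-e^{t_j-t_i})w_{ij}\qquad(i\ne j),\\
 \pa_k\Gamma_m=[E_k,\Gamma_{m+1}]+[w,E_k]\Gamma_m-\Gamma_m[\tilde w,E_k].
\end{gathered}
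\end{equation}
By induction, the $N$-jet of $w$ at $t^\circ$ is determined by
$\Gamma_0(t^\circ),\dots,\Gamma_N(t^\circ)$. Every rational matrix with
value $I$ at infinity can be written as $I+b(z+P)^{-1}a$. Write
$\Gamma(z;t^\circ)$ in this form and use $(a,b,P)$ as initial data in
$\cM$. The resulting solution \eqref{wtrig} has the same Taylor series as
$w$.
\end{proof}

\begin{description}
\item[Remark]
In the rational case \eqref{ab} and \eqref{Delta} hold with $w$ in place
of $\tilde w$. They give the spectral equation
$\pa_z\Psi=(T-b(z+P)^{-1}a)\Psi$. For $P=0$ and $V=-ba$ this is the
system $z\pa_z\Psi=(zT+V)\Psi$ of \cite{KK}.
\end{description}

\subsection{Transformation to the Garnier system}

Put $\eta=e^{t_n-x}$ and $s_k=e^{t_n-t_k}$, so that $s_n=1$. The equation
$\pa_xY=A(x)Y$ becomes
\begin{equation}\label{Fuchs}
 \frac{\pa Y}{\pa\eta}
 =\Bigl(\frac{A_0}{\eta}+\sum_{k=1}^n\frac{A_k}{\eta-s_k}\Bigr)Y,\qquad
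 A_0=-P-\sum_{k=1}^nA_k .
\end{equation}
This system has $n+2$ regular singularities, and its residue at infinity
is the constant matrix $P$. For $i,k$ distinct and $k<n$, \eqref{flow}
gives
\[
 \frac{\pa A_i}{\pa s_k}=\frac{[A_k,A_i]}{s_k-s_i}.
\]
Together with the constancy of $P$ and \eqref{ZC}, these are the usual
Schlesinger equations. The remaining flow $D$ is conjugation by $P$. The
initial data are arbitrary, so \emph{every} solution with
$\operatorname{rank}A_k\le1$ for $1\le k\le n$ occurs. For general $r$
this is the spectral type of Tsuda's system $\cG_{r,n-1}$ \cite{Ts}.

Now let $r=2$ and $P=\diag(p_1,p_2)$ with $p_1\ne p_2$. We use the
following classical result \cite[Chapter 3]{IKSY}. For a generic solution
of the Schlesinger equations, the $n-1$ zeros of the $(1,2)$-entry of the
coefficient of \eqref{Fuchs} solve the Garnier system in
$s_1,\dots,s_{n-1}$. The generic solution of that system is obtained in
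this way. Its $n+2$ parameters are given by
$\theta_1,\dots,\theta_n$, by $p_1-p_2$, and by the difference of the
eigenvalues of $A_0$. Here all of them can be chosen freely.

The Garnier variables can be read off from $w$. Set $V_{ii}=\theta_i$,
and for $i\ne j$ put
\begin{equation}\label{UV}
\begin{gathered}
 V_{ij}=(1-e^{t_j-t_i})w_{ij},\qquad
 U_{ij}=\theta_ie^{t_j-t_i}w_{ij}-\pa_iV_{ij}-\sum_{l\ne i}w_{il}V_{lj},\\
 Z_{ij}=U_{ij}-p_2V_{ij},\qquad Z'_{ij}=U_{ij}-p_1V_{ij}.
\end{gathered}
\end{equation}
Put also $Z_{11}=Z_{12}Z_{31}/Z_{32}$ and
$Z'_{11}=Z'_{12}Z'_{31}/Z'_{32}$.

\begin{corollary}\label{c:gar}
The generic Garnier system in $n-1$ variables is a reduction of the
$n$-wave system. Its solutions give solutions of \eqref{nW} through
\eqref{wtrig}. Conversely, for a generic solution \eqref{wtrig} with
$r=2$, the roots $\lambda_1,\dots,\lambda_{n-1}$ of
\begin{equation}\label{roots}
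 \sum_{k=1}^n\frac{s_k\,Z_{1k}Z'_{k1}}{\lambda-s_k}=0
\end{equation}
solve the Garnier system. For $n=3$ one obtains the Garnier system in the
two variables $e^{t_3-t_1}$ and $e^{t_3-t_2}$ from the three-wave system.
\end{corollary}

\begin{proof}
Only \eqref{roots} remains to be proved. We have $V=ba$. Differentiating
$b_ia_j$ by means of \eqref{ab} gives $U_{ij}=b_iPa_j$. Therefore
\[
 Z_{ij}=(p_1-p_2)b_{i1}a_{j1},\qquad Z'_{ij}=(p_2-p_1)b_{i2}a_{j2},
\]
and these formulas also hold for $i=j=1$. So $Z_{1k}Z'_{k1}$ equals
$(A_k)_{12}=a_{k1}b_{k2}$ up to a factor independent of $k$. The
$(1,2)$-entry of the coefficient of \eqref{Fuchs} is
$\eta^{-1}\sum_ks_k(A_k)_{12}/(\eta-s_k)$, which proves the claim.
\end{proof}

\subsection{Approximation of arbitrary solutions}

The self-similar solutions of \cite{KK} without higher times form a
finite-dimensional family. The Galilean self-similar ones, on the other
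hand, are dense. The Gevrey estimate below is of a kind familiar from
Domrin's work \cite{Dom}.

\begin{proposition}\label{p:dense}
Let $w$ be a holomorphic solution of \eqref{nW} near a point $t^\circ$ at
which the $e^{t_i^\circ}$ are distinct. There are solutions $w^{(N)}$ of
the form \eqref{wtrig}, of rank $n(N+1)$, with the same $N$-jet at
$t^\circ$ as $w$. They extend to a fixed neighbourhood of $t^\circ$ and
converge there uniformly to $w$.
\end{proposition}

The condition on $t^\circ$ can always be met by a translation, since
\eqref{nW} is autonomous.

\begin{proof}
Normalize $W$ by $\diag W_m(t^\circ)=0$. The formal series
$\Gamma=W\tilde W^{-1}$ satisfies \eqref{Gam}. Its truncation
$I+\sum_{m\le N}\Gamma_m(t^\circ)z^{-m-1}$ equals $I+b(z+P)^{-1}a$ with
$P$ a block shift matrix of size $n(N+1)$. Let $w^{(N)}$ be the solution
with these initial data. By \eqref{rec}, it has the same $N$-jet as $w$.

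It remains to majorize the Taylor series of the $w^{(N)}$ uniformly in
$N$. Restrict \eqref{SW} to a line $t=t^\circ+cs$, where
$K=\diag(c_1,\dots,c_n)$ has distinct entries. We get
\[
 [K,W_{m+1}]=W_m'-[w,K]W_m,\qquad
 \diag W_{m+1}'=\diag([w,K]W_{m+1}).
\]
The right side of the second equation involves only off-diagonal entries
of $W_{m+1}$. For small $\varrho\le1$ put
$\|F\|_m=\sup_{|s|<\varrho}(\varrho-|s|)^m|F(s)|$. Then
\[
 \|F'\|_{m+1}\le e(m+1)\|F\|_m,\qquad
 \Bigl\|\int_0^sF\Bigr\|_m\le\|F\|_m,
\]
and so $\|W_{m+1}\|_{m+1}\le C(m+1)\|W_m\|_m$. Thus $W(z;t^\circ)$ is a
Gevrey series of order one. This class is closed under products,
inversion and $z\mapsto z+1$. Hence
$|\Gamma_m(t^\circ)|\le C_1^{m+1}m!$, and every truncation obeys the same
bound.

For any of the truncated data put $G=\sum_m\Gamma_my^m/m!$. On a line
$t=t^\circ+cs$ with arbitrary $|c_k|\le1$, \eqref{rec} becomes
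\[
 \pa_sG=[K,\pa_yG]+[w^{(N)},K]G-G[\tilde w^{(N)},K].
\]
Here $w^{(N)}$ and $\tilde w^{(N)}$ are linear in $G|_{y=0}$, with
coefficients that are bounded for small $|s|$ uniformly in $c$. The norms
of the Taylor coefficients of $G$ are therefore majorized by those of the
solution of
\[
 \pa_s\cG=2\pa_y\cG+\frac{C_2}{1-C_2s}\,\cG^2,\qquad
 \cG|_{s=0}=\frac{C_1}{1-C_1y}.
\]
The constants do not depend on $N$ or $c$. By the Cauchy--Kovalevskaya
theorem $\cG$ converges near the origin, which gives the required
majorant.
\end{proof}

\section{Absence of spectral equations}
\label{s:5}

We show that the solutions with $\Lambda\ne0$ escape the usual
reductions. The reason is that they are singular on several parallel
hyperplanes $t_i-t_j=\lambda$, $\lambda\in\Lambda$, and each such
singularity restricts the leading coefficient of $R$.

Let $R=\sum_{m\le d}R_mz^m$ and $f=\sum_{m\le d}f_mz^m$ satisfy
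\eqref{spec}. The coefficient of $z^{d+1}$ shows that $R_d$ is diagonal.
The diagonal of the coefficient of $z^d$ gives
$\pa_kR_d=hE_kR_d+f_dE_k$. Hence, for a constant diagonal matrix $C$,
\begin{equation}\label{top}
 R_d=f_dT+C\quad(h=0),\qquad R_d=e^{hT}C\quad(f=0).
\end{equation}
Since \eqref{spec} is linear, $R$ continues along every path along which
$w$ does.

Consider a line $t=t^*+cs$, where $K=\diag(c_1,\dots,c_n)$ has distinct
entries, and a sector $\Sigma=\{0<|s|\le s_0,\ |\arg s|\le1\}$. We say
that $w$ has an \emph{essential $(1,2)$-collision} at $t^*$ if it is
holomorphic over $\Sigma$ and, for some $\kappa\in\IC$,
\begin{equation}\label{ess}
 sJ(s)\to H\quad\text{uniformly as }s\to0,\qquad
 J(s)\defeq s^{-\kappa E_1}[w,K]s^{\kappa E_1}-\frac{\kappa E_1}{s},
\end{equation}
where the limit $H$ has three properties. It vanishes outside the upper
left $2\times2$ block; $H_{12}\ne0$; and the eigenvalues of this block
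differ by less than $1$ in modulus. Essential $(1,j)$-collisions are
defined by relabelling.

\begin{lemma}\label{l:top}
At an essential $(1,j)$-collision,
$(R_d)_{11}(t^*)=(R_d)_{jj}(t^*)$.
\end{lemma}

\begin{proof}
Take $j=2$, and put $\hat R_m=s^{-\kappa E_1}R_ms^{\kappa E_1}$ and
$\hat R_{-1}=0$. On the line, \eqref{spec} becomes
\begin{equation}\label{line}
 \hat R_m'=[K,\hat R_{m-1}]+hK\hat R_m+[J,\hat R_m]+f_mK .
\end{equation}
We claim that $s^m\hat R_{d-m}$ tends to a limit $L_m$, uniformly in
smaller sectors. For $m=0$ this holds with $L_0=R_d(t^*)$.

Suppose that it holds for $m$. Cauchy's estimate gives
$s^{m+1}\hat R'_{d-m}\to-mL_m$. By \eqref{line}, the off-diagonal part of
$s^{m+1}\hat R_{d-m-1}$ converges. The diagonal part $F$ of
$\hat R_{d-m-1}$ satisfies
\[
 F'-hKF=\diag[J,\hat R_{d-m-1}]+f_{d-m-1}K .
\]
The right side involves only off-diagonal entries of $\hat R_{d-m-1}$, so
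it converges after multiplication by $s^{m+2}$. Integrating, we see that
$s^{m+1}F$ converges. This proves the claim.

The limit of \eqref{line} is now
\[
 [K,L_{m+1}]=-mL_m-[H,L_m],\qquad L_{d+1}=0 .
\]
The traceless parts $\ell_m$ of the upper left $2\times2$ blocks satisfy
the same relations. Suppose that $\ell_0\ne0$, and let $m$ be the largest
index with $\ell_m\ne0$. Then $-m$ is an eigenvalue of
$\operatorname{ad}H$ on $\mathfrak{sl}_2$, which forces $m=0$. So the
nonzero traceless diagonal matrix $\ell_0$ commutes with the block of
$H$. This contradicts $H_{12}\ne0$.
\end{proof}

The next lemma is a small-data version of the local analysis of colliding
poles in \cite{SMJ}.

\begin{lemma}\label{l:coll}
Fix $t^\circ$, $P$ (and $q$), an element $\lambda\in\Lambda$, and
$j\ne1$. There is an invertible matrix $X$ with the following property.
If $b_1Xa_j\ne0$, then for all small $\ve\ne0$ the solution \eqref{w}
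with initial data $(\ve a,\ve b,P,q)$ continues to an essential
$(1,j)$-collision at a point $t^*$ with $t_1^*-t_j^*=\lambda$.
\end{lemma}

\begin{proof}
Take $j=2$. In the elliptic case write $\lambda=m+m'\omega$. In the other
cases put $Q=I$ and $m'=0$. Choose $t^*$ with $t_1^*-t_2^*=\lambda$ and
with no other pair of times congruent modulo $\Lambda$. Choose distinct
$c_i$ with $c_1-c_2=1$. Take $s_0\le1$ so small that the disc
$|s|\le s_0$ meets no other collision.

Join $t^\circ$ to $t^*+cs_0$ by a path without collisions. On this path,
and on the arc $|s|=s_0$ of $\Sigma$, the solution exists for small
$\ve$, and after rescaling it is close to \eqref{lin}.

In $\Sigma$ we replace $a_2$ and $b_2$ by $Q^{m'}a_2$ and $b_2Q^{-m'}$.
Put $\Omega=A_1+A_2$ and $\nu=\max_i(|a_i|,|b_i|)$. As long as $q$ stays
near its initial value, \eqref{flow} and \eqref{flowP} give
\begin{equation}\label{sing}
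\begin{gathered}
 a_i'=\frac{(\Omega-\theta_i)a_i}{s}+O(|P|\nu+\nu^3),\qquad
 b_i'=-\frac{b_i(\Omega-\theta_i)}{s}+O(|P|\nu+\nu^3),\\
 q'=O(\nu^2),\qquad P'=O(\nu^4/|s|)
\end{gathered}
\end{equation}
for $i=1,2$. For $i\ge3$ only the error terms are present. Put
$\kappa=\theta_1-\theta_2=O(\ve^2)$. The singular terms cancel in the
three quantities
\begin{equation}\label{three}
 \Omega',\qquad s^{\kappa}(s^{-\kappa}b_1a_2)',\qquad
 s^{-\kappa}(s^{\kappa}b_2a_1)',
\end{equation}
so each of them is $O(|P|\nu^2+\nu^4)$.

Follow a ray of $\Sigma$ towards $0$, for as long as
$\nu\le|\ve|^{3/4}|s|^{-1/10}$ and $q$ stays in a fixed small
neighbourhood of its initial value. Integration shows successively that
$q$ changes by $O(|\ve|^{3/2})$, that $P=O(|s|^{-2/5})$, and that
$\Omega=O(|\ve|^{3/2})$. Gronwall's inequality applied to \eqref{sing}
then gives
\[
 \nu\le C|\ve|\,|s|^{-C|\ve|^{3/2}} .
\]
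For small $\ve$ these bounds strictly improve the assumptions. So the
solution exists on all of $\Sigma$ and obeys them there.

By \eqref{three}, the derivatives of $s^{-\kappa}b_1a_2$ and
$s^\kappa b_2a_1$ are $O(|\ve|^2|s|^{-7/10})$. Both functions therefore
have limits of size $O(\ve^2)$ as $s\to0$. By dominated convergence and
\eqref{lin}, the first limit divided by $\ve^2$ tends, as $\ve\to0$, to
$b_1Xa_2$. Here $a$, $b$ are the unscaled initial data and
\[
 X=e^{-P(t_1^*-t_1^\circ)}\,Q^{m'}\,e^{P(t_2^*-t_2^\circ)} .
\]
Finally,
\[
 w_{12}=\frac{b_1a_2}{s}+O(\nu^2),\qquad
 w_{21}=-\frac{b_2a_1}{s}+O(\nu^2),
\]
and all other entries of $w$ are $O(\nu^2)$. Thus \eqref{ess} holds with
$H=O(\ve^2)$ and $H_{12}\ne0$.
\end{proof}

Fix $t^\circ$, and in the elliptic case also $q$. Let $\cV$ be the affine
variety of initial data $(a,b,P)$. It is irreducible, because
\eqref{constr} defines a product of irreducible quadrics.

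\begin{proposition}\label{p:no}
Let $\Lambda\ne0$, $n\ge3$ and $r\ge1$. For initial data outside a
countable union of proper algebraic subsets of $\cV$, the solution
\eqref{w} has no spectral equation of differential type. In the elliptic
case it has none of difference type either.
\end{proposition}

\begin{proof}
Let $\Lambda_0=\{0,2\pi\ii\}$ in the trigonometric case and
$\Lambda_0=\{0,1,\omega\}$ in the elliptic case. Call a point of $\cV$
\emph{good} if its solution continues to an essential $(1,j)$-collision
with $t_1^*-t_j^*=\lambda$, for every $j\ne1$ and every
$\lambda\in\Lambda_0$. None of the functions $b_1Xa_j$ vanishes
identically on $\cV$. By Lemma \ref{l:coll}, the good points are Zariski
dense.

Suppose that a good solution has a spectral equation, and let
$d=\max(\deg R,\deg f)$. In the differential type we subtract a scalar
polynomial from $R$ so that $\operatorname{tr}R(z;t^\circ)=0$. Lemma
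\ref{l:top} and \eqref{top} give
\[
 f_d\lambda+C_{11}=C_{jj}\qquad(j\ne1,\ \lambda\in\Lambda_0).
\]
Hence $f_d=0$ and $C$ is scalar. The trace condition gives $C=0$, which
contradicts the choice of $d$.

In the difference type on the torus we obtain
$e^{h\lambda}C_{11}=C_{jj}$ for the same $j$ and $\lambda$, with $C\ne0$.
This implies $e^h=e^{h\omega}=1$. Since $\omega$ is not real, $h=0$,
which is again a contradiction.

It remains to pass from good points to very general ones. Fix $d$. The
system \eqref{spec} is compatible, and it determines $R$ from $h$, $f$
and $R(z;t^\circ)$. The Taylor coefficients of $R$ at $t^\circ$ are
polynomial in $z$, $h$ and $(a,b,P)$, and linear in
$(f,R(z;t^\circ))$. The requirement that all of them have degree at most
$d$ in $z$ is thus an algebraic condition. By Chevalley's theorem, the
points of $\cV$ that admit a spectral equation of the given type and of
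degree at most $d$ form a constructible set. This set misses the Zariski
dense set of good points, so it lies in a proper algebraic subset.
\end{proof}

\section{Concluding remarks}
\label{s:6}

We have attached a series of finite-dimensional reductions of the
$n$-wave system to each of the groups $\IC$, $\IC^\times$ and
$\IC/(\IZ+\omega\IZ)$. For the three-wave system, the additive group
contains the Painlev\'e VI reduction of \cite{KK,CGM}. The multiplicative
group gives the Garnier system in two variables and its analogues of
higher rank. The elliptic curve gives the Schlesinger system on a torus
with three punctures.

The first two series are defined by a spectral equation, while very
general members of the third have none. A classification of spectral
equations therefore cannot account for all the finite-dimensional
reductions of \eqref{nW}. We do not claim that the three series exhaust
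them. We have also worked throughout with the complex system; the reality
conditions of \eqref{3W} remain to be studied for these solutions.

\begin{thebibliography}{JMMS}

\bibitem[A]{Adl}
Adler, V.~E.: Nonlinear chains and Painlev\'e equations,
\textit{Physica} \textbf{D73} (1994), 335--351.

\bibitem[B]{Bor}
Borodin, A.: Isomonodromy transformations of linear systems of difference
equations, \textit{Ann.~of Math.} \textbf{160} (2004), 1141--1182.

\bibitem[CGM]{CGM}
Conte, R., Grundland, A.~M. and Musette, M.: A reduction of the resonant
three-wave interaction to the generic sixth Painlev\'e equation,
\textit{J.~Phys.~A} \textbf{39} (2006), 12115--12127.

\bibitem[Do]{Dom}
Domrin, A.~V.: Meromorphic extension of solutions of soliton equations,
\textit{Izv.~Math.} \textbf{74} (2010), 461--480.

\bibitem[DS]{DS}
Drinfel'd, V.~G. and Sokolov, V.~V.: Lie algebras and equations of
Korteweg-de Vries type, \textit{J.~Sov.~Math.} \textbf{30} (1985),
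1975--2036.

\bibitem[Du]{Dub}
Dubrovin, B.: Geometry of 2D topological field theories,
\textit{Lecture Notes in Math.} \textbf{1620}, Springer (1996), 120--348.

\bibitem[FLMS]{FLMS}
Fokas, A.~S., Leo, R.~A., Martina, L. and Soliani, G.: The scaling
reduction of the three-wave resonant system and the Painlev\'e VI
equation, \textit{Phys.~Lett.~A} \textbf{115} (1986), 329--332.

\bibitem[H]{Har}
Harnad, J.: Dual isomonodromic deformations and moment maps to loop
algebras, \textit{Commun.~Math.~Phys.} \textbf{166} (1994), 337--365.

\bibitem[IKSY]{IKSY}
Iwasaki, K., Kimura, H., Shimomura, S. and Yoshida, M.:
\textit{From Gauss to Painlev\'e}, Vieweg, 1991.

\bibitem[JMMS]{JMMS}
Jimbo, M., Miwa, T., M\^ori, Y. and Sato, M.: Density matrix of an
impenetrable Bose gas and the fifth Painlev\'e transcendent,
\textit{Physica} \textbf{D1} (1980), 80--158.

\bibitem[JKT]{JKT}
Joshi, N., Kitaev, A.~V. and Treharne, P.~A.: On the linearization of the
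Painlev\'e III--VI equations and reductions of the three-wave resonant
system, arXiv:0706.1750.

\bibitem[KK]{KK}
Kakei, S. and Kikuchi, T.: The sixth Painlev\'e equation as similarity
reduction of $\widehat{\mathfrak{gl}}_3$ hierarchy, arXiv:nlin/0508021.

\bibitem[Ki]{Kit}
Kitaev, A.~V.: On similarity reductions of the three-wave resonant system
to the Painlev\'e equations, \textit{J.~Phys.~A} \textbf{23} (1990),
3543--3553.

\bibitem[KoKo]{KoKo}
Kokotov, A. and Korotkin, D.: A new hierarchy of integrable systems
associated to Hurwitz spaces, arXiv:math-ph/0112051.

\bibitem[Kr]{Kri}
Krichever, I.: Isomonodromy equations on algebraic curves, canonical
transformations and Whitham equations, arXiv:hep-th/0112096.

\bibitem[LOZ]{LOZ}
Levin, A., Olshanetsky, M. and Zotov, A.: Classification of isomonodromy
problems on elliptic curves, arXiv:1311.4498.

\bibitem[MW]{MW}
Martina, L. and Winternitz, P.: Analysis and applications of the symmetry
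group of the multidimensional three-wave resonant interaction problem,
\textit{Ann.~Phys.} \textbf{196} (1989), 231--277.

\bibitem[NW]{NW}
Nijhoff, F.~W. and Walker, A.~J.: The discrete and continuous
Painlev\'e VI hierarchy and the Garnier systems,
\textit{Glasgow Math.~J.} \textbf{43A} (2001), 109--123.

\bibitem[R]{Rai}
Rains, E.~M.: The (noncommutative) geometry of difference equations,
arXiv:2504.16187.

\bibitem[SMJ]{SMJ}
Sato, M., Miwa, T. and Jimbo, M.: Holonomic quantum fields II,
\textit{Publ.~RIMS} \textbf{15} (1979), 201--278.

\bibitem[T]{Ts}
Tsuda, T.: UC hierarchy and monodromy preserving deformation,
arXiv:1007.3450.

\bibitem[VS]{VS}
Veselov, A.~P. and Shabat, A.~B.: Dressing chains and the spectral theory
of the Schr\"odinger operator, \textit{Funct.~Anal.~Appl.} \textbf{27}
(1993), 81--96.

\end{thebibliography}
\end{document}
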